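\documentclass[11pt, a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\gcat}{gcat}
\DeclareMathOperator{\plgcat}{plgcat}

\title{A short proof of NP-hardness of PL geometric category\\ in dimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The PL geometric category $\plgcat(P)$ counts how many PL collapsible
  subpolyhedra are needed to cover a polyhedron $P$. Skotnica and Tancer proved
  that deciding $\plgcat(P) \leq 2$ is NP-hard for $2$-dimensional polyhedra.
  Their proof builds on the reduction showing that shellability is NP-hard.

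  We give a short and self-contained reduction from $3$-satisfiability. It has
  a single topological gadget, a projective plane with a disk attached along a
  projective line, and its only topological tool is the Mayer--Vietoris
  sequence. The same proof shows that it is NP-hard to decide whether a
  $2$-dimensional polyhedron is a union of two contractible subpolyhedra.
\end{abstract}

\section{Introduction}
\label{s:intro}

The Lusternik--Schnirelmann category and its relatives measure the complexity
of a space by the number of simple pieces needed to cover it;
see~\cite{clot}. For a compact connected polyhedron $P$, one may take the
pieces to be contractible subpolyhedra. The least number of them that cover
$P$ is the \emph{geometric category} $\gcat(P)$. (We use only this polyhedral
form of the definition.) Borghini~\cite{borghini} proposed a more combinatorial
variant, the \emph{PL geometric category} $\plgcat(P)$, where the pieces have
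to be PL collapsible. He showed that $\plgcat(P) \leq \dim P + 1$.

In dimension $2$, the possible values are thus $1$, $2$ and $3$. Skotnica and
Tancer~\cite{st} observed that the value $1$ can be recognized in polynomial
time, and they proved that the other two values are hard to tell apart.

\begin{theorem}[\cite{st}]
\label{t:main}
  The following problem is NP-hard: the input is a $2$-dimensional triangulated
  polyhedron $P$, and the question is whether $\plgcat(P) \leq 2$.
\end{theorem}

The proof in~\cite{st}, which is the only one we are aware of, has three
layers. The first is the complex by which Goaoc, Pat\'ak, Pat\'akov\'a, Tancer
and Wagner~\cite{gpptw} proved NP-hardness of shellability. (The simpler
gadgets of Santamar\'{\i}a-Galvis and Woodroofe~\cite{sw} are mentioned
in~\cite{st} as a possible substitute.) In the second, a torus is glued to the
boundary of each triangle, and regular neighborhoods and Lefschetz duality are
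used to show that this boundary lies in \emph{both} sets of a cover. The third
layer turns a cover of an arbitrary subdivision into a collapsible subcomplex
of the original complex, so that the analysis in~\cite{gpptw} applies.

Our aim is to give a direct proof. We glue a projective plane to the boundary
of a disk instead of a torus. Then the boundary has to lie entirely in
\emph{at least one} set of the cover, and we are free to choose which one. Thus
the cover itself makes a binary choice, and no further gadget is needed for
this purpose. We take one such disk for every vertex of a graph and we let the
boundaries of adjacent disks touch. A cover by two sets then colors the
vertices with two colors, and a monochromatic cycle would give nontrivial first
homology in one of the sets. Colorings without monochromatic cycles easily
encode satisfiability.

This argument needs no shellability, no duality and no analysis of collapses in
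subdivisions. Since only the first homology is used for the lower bound, we
also get a stronger statement.

\begin{theorem}
\label{t:gap}
  From a $3$-CNF formula $\phi$ one can compute in polynomial time a connected
  pure $2$-dimensional simplicial complex $K$ with the following properties.
  \begin{enumerate}[(a)]
    \item If $\phi$ is satisfiable, then $K$ is a union of two collapsible
      subcomplexes.
    \item If $|K|$ is a union of two subpolyhedra $Q_1, Q_2$ with
      $H_1(Q_1;\Z) = H_1(Q_2;\Z) = 0$, then $\phi$ is satisfiable.
  \end{enumerate}
\end{theorem}

PL collapsible polyhedra are contractible, and contractible polyhedra have
trivial first homology. Therefore, Theorem~\ref{t:gap} gives
\[
  \phi \text{ is satisfiable}
  \ \Longrightarrow\ \plgcat(|K|) \leq 2
  \ \Longrightarrow\ \gcat(|K|) \leq 2
  \ \Longrightarrow\ \phi \text{ is satisfiable}.
\]
This proves Theorem~\ref{t:main}, as well as its analogue for $\gcat$.

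Several ingredients come from earlier work. The idea of controlling a cover by
gluing a closed surface along a circle is due to Skotnica and Tancer, and the
first of the two exact sequences in Lemma~\ref{l:plane} is used as
in~\cite[Section~4.1]{st}. The second one is a classical reason why the
projective plane is not a union of two contractible subpolyhedra. That
identifications of points can obstruct such a cover goes back to an example of
Fox~\cite[\S 39]{fox}. Collapsible pieces are joined into a single collapsible
complex in both~\cite{borghini} and~\cite{st}. The coloring problem is known to
be NP-hard~\cite{hs, farrugia}; we include the short reduction for
completeness.

\paragraph{Organization.} Section~\ref{s:prelim} fixes the terminology and
lists the textbook facts that we use. The whole proof of Theorem~\ref{t:gap} is
in Section~\ref{s:hardness}.

\section{Preliminaries}
\label{s:prelim}

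\paragraph{Simplicial complexes and polyhedra.}
All simplicial complexes are finite, and we write a simplex as the list of its
vertices. The underlying space of a complex $K$ is denoted by $|K|$. Polyhedra
and subpolyhedra are compact and they are understood in the PL sense. In
particular, any finitely many subpolyhedra of a polyhedron are underlying
spaces of subcomplexes of one common triangulation~\cite[Chapter~2]{rs}.

\paragraph{Collapsibility and PL collapsibility.}
If a simplex $\sigma$ of a complex is a proper face of exactly one simplex
$\tau$, then deleting $\sigma$ and $\tau$ is an \emph{elementary collapse}. We
say that $\tau$ is collapsed \emph{through} $\sigma$. A complex is
\emph{collapsible} if elementary collapses can reduce it to one vertex; for
example, every tree is collapsible. A polyhedron is \emph{PL collapsible} if it
has a collapsible triangulation. Such a polyhedron is contractible.

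\paragraph{Homology.}
Homology is unreduced and has integer coefficients. If $U$ and $V$ are
(possibly empty) subpolyhedra of a polyhedron, then the Mayer--Vietoris
sequence
\[
  H_1(U \cap V) \to H_1(U) \oplus H_1(V) \to H_1(U \cup V) \to H_0(U \cap V)
\]
is exact. We also use that $H_0$ is always free abelian, that the first
homology group of the real projective plane is $\Z_2$, and that simplicial and
singular homology agree. For all of this see~\cite[Chapter~2]{hatcher}.

\paragraph{Graphs and satisfiability.}
Graphs may have parallel edges but no loops. A \emph{double edge} is a pair of
parallel edges, and it counts as a cycle of length $2$. A coloring of the
vertices with two colors is \emph{good} if no cycle is monochromatic, that is,
if each color class induces a forest.

A \emph{$3$-CNF formula} is a conjunction of one or more clauses
$(\ell_1 \vee \ell_2 \vee \ell_3)$, where each \emph{literal} $\ell_i$ is a
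variable or a negated variable. Deciding whether such a formula is satisfiable
is NP-hard~\cite[Chapter~2]{ab}.

\section{NP-hardness of PL geometric category 2}
\label{s:hardness}

\subsection{Attaching a projective plane}

A projective plane consists of a M\"obius band $M$ and a disk $B$. Our gadget
has one more disk $D$, which is attached along the central circle $\lambda$ of
$M$. We fix an explicit triangulation.

\begin{definition}[The gadget $X$]
\label{d:gadget}
  Let $k \geq 3$. The complex $X = X(k)$ has vertices $p$, $q$, $a_j$ and
  $b_j$, where the index of $a_j$ is taken modulo $k$ and the index of $b_j$
  modulo $2k$. It is the union of three subcomplexes, formed by the following
  triangles (for all integers $j$) and their faces:
  \[
    D\colon\ p\,a_j a_{j+1}; \qquad\quad
    M\colon\ a_j a_{j+1} b_j \ \text{ and } \ a_{j+1} b_j b_{j+1}; \qquad\quad
    B\colon\ q\,b_j b_{j+1}.
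  \]
  We let $\lambda$ be the cycle with edges $a_j a_{j+1}$ and we set
  $A := D \cup M$.
\end{definition}

If the index of $a_j$ were taken modulo $2k$, then $M \cup B$ would be a disk
bounded by the $2k$-gon $a_1 \dots a_{2k}$. Taking it modulo $k$ identifies
antipodal points of this boundary and nothing else. Hence $|M \cup B|$ is
indeed a projective plane. It meets $|D|$ exactly in $|\lambda|$. Note also
that $X = A \cup B$, where $A$ contains $\lambda$ and $B$ is disjoint from
$\lambda$.

\begin{observation}
\label{o:trees}
  Each of the complexes $A$ and $B$ can be reduced to a tree containing all its
  vertices by collapsing triangles through edges.
\end{observation}

\begin{proof}
  In $A$, first collapse all the triangles $a_{j+1} b_j b_{j+1}$ through
  $b_j b_{j+1}$, then all $a_j a_{j+1} b_j$ through $a_{j+1} b_j$, and finally
  all $p\,a_j a_{j+1}$ through $a_j a_{j+1}$. What remains is the tree with
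  edges $p\,a_j$ and $a_j b_j$. In $B$, collapse all $q\,b_j b_{j+1}$ through
  $b_j b_{j+1}$. What remains is the star with edges $q\,b_j$.
\end{proof}

The next lemma says that a cover cannot split $\lambda$ between its two sets.

\begin{lemma}
\label{l:plane}
  Let $\Pi$ and $R$ be subpolyhedra of a polyhedron $P = \Pi \cup R$ such that
  $\Pi$ is a projective plane and $C := \Pi \cap R$ is a circle. If
  $P = Q_1 \cup Q_2$ for subpolyhedra $Q_1, Q_2$ with
  $H_1(Q_1) = H_1(Q_2) = 0$, then $C \subseteq Q_1$ or $C \subseteq Q_2$.
\end{lemma}

\begin{proof}
  Suppose not, and let $\Pi_i := \Pi \cap Q_i$ for $i = 1,2$. Then $C \cap Q_i$
  is a proper subpolyhedron of a circle, so $H_1(C \cap Q_i) = 0$. The
  Mayer--Vietoris sequence for $Q_i = \Pi_i \cup (R \cap Q_i)$,
  \[
    0 = H_1(C \cap Q_i) \to H_1(\Pi_i) \oplus H_1(R \cap Q_i) \to H_1(Q_i) = 0,
  \]
  shows that $H_1(\Pi_i) = 0$. Now the sequence for $\Pi = \Pi_1 \cup \Pi_2$,
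  \[
    0 = H_1(\Pi_1) \oplus H_1(\Pi_2) \to H_1(\Pi) \to H_0(\Pi_1 \cap \Pi_2),
  \]
  embeds $H_1(\Pi) \cong \Z_2$ into a free abelian group, which is impossible.
\end{proof}

\subsection{From a formula to a graph}

The following construction is the usual reduction of $3$-satisfiability to
not-all-equal satisfiability, written in terms of graphs.

\begin{proposition}
\label{p:graph}
  From a $3$-CNF formula $\phi$ one can compute in polynomial time a connected
  graph $G$, with at least two edges, which has a good coloring if and only if
  $\phi$ is satisfiable.
\end{proposition}

\begin{proof}
  Start with a vertex $z$. For each variable $x$ occurring in $\phi$, add
  vertices $x$ and $\neg x$ joined by a double edge. For each clause
  $(\ell_1 \vee \ell_2 \vee \ell_3)$, add a cycle on four new vertices and join
  these vertices by double edges to $\ell_1$, $\ell_2$, $\ell_3$ and $z$,
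  respectively. The resulting graph $G$ is connected.

  A coloring of $G$ is good if and only if the ends of each double edge have
  different colors and none of the clause cycles is monochromatic. Call the
  colors TRUE and FALSE; by symmetry, we may require that $z$ is FALSE. Then the
  colorings satisfying the condition on double edges correspond bijectively to
  truth assignments, each literal being colored by its value. In such a
  coloring, the cycle of $(\ell_1 \vee \ell_2 \vee \ell_3)$ is monochromatic
  exactly when $\ell_1$, $\ell_2$ and $\ell_3$ all have the color of $z$, that
  is, when the clause is false.
\end{proof}

\subsection{The final reduction}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
  Let $G$ be the graph from Proposition~\ref{p:graph} and let
  $e_1, \dots, e_m$ be its edges. For each vertex $v$ of $G$ take a copy $X_v$
  of $X(2m)$, with parts $A_v$, $B_v$, $D_v$, $M_v$ and $\lambda_v$. For each
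  edge $e_j$, with ends $u$ and $v$, identify the vertex $a_{2j}$ of $X_u$ with
  the vertex $a_{2j}$ of $X_v$. We call the resulting vertex the \emph{joint}
  of $e_j$. It lies on $\lambda_u$ and $\lambda_v$, and distinct edges have
  distinct joints.

  The vertices $a_2, a_4, \dots, a_{2m}$ are pairwise nonadjacent in $X(2m)$.
  Therefore, we obtain a simplicial complex $K$ in which distinct gadgets meet
  only in joints; in particular, \emph{they share no edge}. The complex $K$ is
  connected, pure and $2$-dimensional. It has $14m$ triangles for each vertex of
  $G$, and it can be built in polynomial time. By Proposition~\ref{p:graph}, it
  remains to verify the following two implications.

  \begin{enumerate}[(a)]
  \item \emph{$G$ has a good coloring $\implies$ $K$ is a union of two
    collapsible subcomplexes.}

    Call the colors $1$ and $2$. Let $L_i$ be the union of the complexes $A_v$
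    over the vertices $v$ of color $i$ and of the complexes $B_v$ over the
    remaining vertices. Since $X_v = A_v \cup B_v$, we have $K = L_1 \cup L_2$.
    We will extend each $L_i$ to a collapsible subcomplex of $K$.

    As the gadgets share no edge, the collapses from Observation~\ref{o:trees}
    can be performed in $L_i$ separately in each gadget. They reduce $L_i$ to a
    union $F_i$ of trees, one for each vertex of $G$. No $B_v$ contains a
    joint, so these trees are glued only at the joints of the edges with both
    ends of color $i$. These edges form a forest in $G$. Hence, if we perform
    the gluings one at a time, each of them merges two different components,
    and thus $F_i$ is a forest.

    Extend $F_i$ to a spanning tree $T_i$ of the $1$-skeleton of $K$. An edge
    deleted by our collapses has its ends connected in $F_i$, so it does not
    belong to $T_i$. Consequently, the same collapses reduce $L_i \cup T_i$ to
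    the tree $T_i$. Thus $L_1 \cup T_1$ and $L_2 \cup T_2$ are collapsible and
    they cover $K$.

  \item \emph{$|K| = Q_1 \cup Q_2$ for subpolyhedra with
    $H_1(Q_1) = H_1(Q_2) = 0$ $\implies$ $G$ has a good coloring.}

    For a vertex $v$ of $G$, apply Lemma~\ref{l:plane} with
    \[
      \Pi := |M_v \cup B_v| \quad\text{and}\quad
      R := |D_v| \cup \bigcup_{u \neq v} |X_u|.
    \]
    These two polyhedra intersect exactly in $|\lambda_v|$, so
    $|\lambda_v| \subseteq Q_i$ for some $i \in \{1,2\}$. Choose one such $i$
    as the color of $v$.

    Suppose that $G$ has a cycle $v_1, \dots, v_r$, where $r \geq 2$, whose
    vertices all have the same color $i$. Take indices modulo $r$ and let $y_t$
    be the joint of the edge of this cycle leading from $v_t$ to $v_{t+1}$. Let
    $\gamma_t$ be a path in $\lambda_{v_t}$ from $y_{t-1}$ to $y_t$, regarded
    as a $1$-chain. Then $\gamma := \gamma_1 + \dots + \gamma_r$ is a $1$-cycle
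    lying in $Q_i$. It is nullhomologous in $Q_i$, hence in $|K|$, and so
    $\gamma = \partial c$ for a simplicial $2$-chain $c$ of $K$.

    Let $c_1$ be the part of $c$ supported on the triangles of $X_{v_1}$. As
    the gadgets share no edge, comparing the coefficients of the edges of
    $X_{v_1}$ in $\partial c = \gamma$ gives $\partial c_1 = \gamma_1$. But
    then
    \[
      0 = \partial \partial c_1 = \partial \gamma_1 = y_1 - y_r \neq 0.
    \]
    This contradiction shows that the coloring is good. \qedhere
  \end{enumerate}
\end{proof}

\end{document}
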